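\documentclass[10pt,journal,a4paper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Capacity of Unslotted Random Access with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many packets can a collision channel with feedback carry from an unbounded population of devices? For the slotted channel this question has been open since the 1970s, with published bounds $0.4878$ and $0.568$. We answer it for the unslotted channel, on which packets have unit length and may start at any time. The devices learn, after a delay $a>0$, which transmissions succeeded and how many are in progress, up to a ceiling $d$. We determine the capacity over all protocols for every $a$ and $d$. With idle/single/collision feedback it is exactly $4/5$ when $a\ge 1/(4(e-1))$, and larger otherwise. With idle/busy feedback and $a\ge1$ it is $0.6731\ldots$, the constant of Molle's genie-aided bound for the slotted channel. Capacity is approached by an adaptive ALOHA scheme that reserves slots for the devices at the edges of each collision. The converse rests on a drift analysis over busy periods. The same constant gives the least time needed to clear an event-driven burst of unknown size.
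\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} event-driven Machine-to-Machine (M2M) communication, one event can activate thousands of devices, which then compete for a single channel. The base station (BS) steers them through feedback. The FASA scheme of Wu, Zhu, La, Liu and Zhang \cite{fasa} tracks the backlog quickly and is stable at every arrival rate below $1/e$. Its benchmark is slotted ALOHA with a known backlog, which needs about $en$ slots for $n$ devices.

This benchmark is not a limit of the channel. Splitting algorithms reach $0.4878$ packets per slot \cite{gallager,mosely}, and no slotted protocol with ternary feedback exceeds $0.568$ \cite{likhanov}. Slots themselves are a design choice, however. In Abramson's original channel \cite{abramson}, a transmission may start at any time. This freedom is usually counted as a handicap, since pure ALOHA has half the throughput of its slotted version. To our knowledge, the capacity of the unslotted channel with feedback has not been determined.

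In this paper we determine it. Let $C_d(a)$ be the capacity when the devices observe the number of transmissions in progress, truncated at $d$, with a delay of $a$ packet lengths. Our main result is a formula for $C_d(a)$ for all $d\ge1$ and $a>0$. In particular,
\begin{align*}
C_1(a)&=0.6731\ldots &&(a\ge 1),\\
C_2(a)&=4/5 &&(a\ge 0.1455),\\
C_d(a)&=2d/(2d+1) &&(d\ge2,\ a\ge1).
\end{align*}
The case $d=1$ is carrier sensing, so the formula also gives the limit of carrier-sense multiple access (CSMA) for each delay. Every value of $C_d(a)$ exceeds the slotted upper bound, however long the delay is. A burst of $n$ devices needs time $n/C_d(a)$ to first order, which is $1.25n$ for ternary feedback and $a\ge0.1455$.

The gain comes from timing. If the devices stagger their starts slightly, the feedback singles out the first $d$ and the last $d$ packets of a collision, and these can be given slots of their own. The harder part is to show that nothing better exists. A protocol may overlap its rounds, build long busy periods, react in the middle of a collision, or use identified devices as probes. Our converse covers all of these. It does not settle the slotted problem, which remains open.

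Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} defines the model. Section~\ref{sec:scheme} states the capacity formula and gives a scheme that approaches it. The converse is proved in Section~\ref{sec:converse}. Section~\ref{sec:num} gives numerical values, and Section~\ref{sec:concl} concludes.

\section{Related Work}\label{sec:related}

\subsubsection*{Slotted random access}
Backlog estimation stabilizes slotted ALOHA below $1/e$ \cite{rivest,fasa}. Tree algorithms \cite{capetanakis,tm,massey} and their refinements \cite{gallager,mosely} do better by remembering who collided. Upper bounds over all protocols include $0.744$ \cite{pippenger}, $0.6731$ \cite{molle} and $0.568$ \cite{likhanov}. Pippenger also showed that the capacity is $1$ if the exact size of each collision is reported \cite{pippenger}.

\subsubsection*{Unslotted access and carrier sensing}
Particular CSMA protocols were analyzed by Kleinrock and Tobagi \cite{kt}, and asynchronous tree algorithms by Molle \cite{async}. The idea that the first and last packets of an unslotted collision can be recognized and rescheduled is not ours. As we recall it, it underlies the time-of-arrival protocols surveyed in \cite{raychaudhuri}, whose throughputs are about $0.4$ to $0.5$. We combine it with deliberately crowded, nearly synchronous rounds.

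\subsubsection*{Genie-aided bounds}
The closest work is that of Molle \cite{molle}. His genie names two packets of each slotted collision, so that the unnamed packets remain Poisson. We recall that his thesis \cite{thesis} extends this argument to minislotted CSMA. We borrow the principle. What is new is a genie for continuous time, the count of what it reveals in an arbitrary busy period, and the fact that the resulting bound is attained.

\section{System Model}\label{sec:model}

\subsection{Unslotted Random Access with Feedback}

Each device has one packet. A transmission started at time $s$ occupies $[s,s+1)$ and cannot be aborted. It \emph{succeeds} if it overlaps no other transmission. A packet is \emph{delivered} at the end of its first successful transmission. We write $D(T)$ for the number of packets delivered by time $T$.

Let $Z(t)$ be the number of transmissions in progress. The \emph{feedback} at time $t$ consists of the \emph{level} $\min\{Z(t),d\}$ and a report of any successful transmission ending at $t$. It is noiseless and reaches all devices after a delay $a>0$. We put
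\[
\alpha=\min\{a,1\}.
\]

A device is described by its \emph{label}, which consists of its arrival time and a private seed, uniform on $[0,1]$. A \emph{protocol} is a measurable rule that assigns start times to each label, given the feedback. It obeys three conditions:
\begin{itemize}
\item no device starts before it arrives;
\item the starts of one device are at least $1$ apart;
\item for each $t\ge0$, its starts in $[0,t+a)$ are determined by its label and the feedback on $[0,t)$.
\end{itemize}
Common randomness is allowed. Any control that a BS computes from the feedback is therefore included. In the converse we also let a success report contain the label of the sender. Our scheme does not need this.

\subsection{Traffic Model}

For \emph{Poisson traffic}, the labels form a Poisson process with $\lambda$ arrivals per unit time. A protocol is \emph{stable} if the average delay of the first $k$ packets stays bounded as $k\to\infty$, almost surely. The \emph{capacity} $C_d(a)$ is the supremum of the rates $\lambda$ that admit a stable protocol.

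We also consider two bursty models. In \emph{i.i.d.\ traffic}, the numbers of arrivals in successive unit intervals are independent and identically distributed, with mean $\lambda$ and finite variance. This includes the interrupted Poisson model of \cite{fasa}. In a \emph{burst}, $n$ devices with independent seeds arrive at time $0$.

\section{Edge-Reservation ALOHA}\label{sec:scheme}

\subsection{The Capacity Formula}

The formula is motivated by the following accounting. A success earns $1$, a unit of time costs $1$, and singling out a new device earns $r$. A packet eventually earns $1+r$, so positive earnings mean a throughput above $1/(1+r)$.

Suppose that a Poisson number $N$ of devices start almost together. If $N=0$, we lose time $\alpha$. If $N=1$, we gain $r$. A collision costs $1$ and singles out $\min\{N,2d\}$ devices. When $a<1$, we may instead add many devices as soon as the collision is heard. This costs a further $a$ and singles out $2d$ devices.

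Formally, let $N$ be the number of points of a unit-rate Poisson process on $[0,x]$. On the event $N\ge2$, define
\begin{equation}\label{eq:kappa}
\kappa=\begin{cases}
2,& d=1,\\
N,& N<d,\\
d+E[\min\{P_y,d\}],& N\ge d\ge2,
\end{cases}
\end{equation}
where $y$ is the distance from the $d$th point to $x$, and $P_y$ is Poisson with mean $y$. For $d\ge2$, $\kappa$ is the conditional mean of $\min\{N,2d\}$ given the first $\min\{N,d\}$ points. Define the \emph{gain}
\begin{multline}\label{eq:G}
G(r,x)=-\alpha e^{-x}+rxe^{-x}\\
+E\big[\max\{r\kappa,\,2dr-\alpha\}-1;\ N\ge2\big],
\end{multline}
and let
\[
r^*=\inf\{r>0: G(r,x)>0\text{ for some }x\}.
\]
The gain is continuous and increasing in $r$, is nonpositive at $r=0$, and tends to $2dr-1$ as $x\to\infty$. Hence
\begin{equation}\label{eq:rstar}
r^*\le \frac1{2d},\qquad G(r^*,x)\le0\quad\text{for all }x\ge0.
\end{equation}

\begin{theorem}\label{thm:main}
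For all $d\ge1$ and $a>0$,
\[
C_d(a)=\frac1{1+r^*}.
\]
\end{theorem}

This follows from Theorems~\ref{thm:ach} and~\ref{thm:conv} below. In them we write $C=1/(1+r^*)$.

\begin{corollary}\label{cor}
a) For $d=1$, $r^*$ is the unique root in $(0,1/2)$ of
\[
(1-r)\exp\Big(-\frac{r+\alpha}{1-r}\Big)=1-2r.
\]
b) Let $a_0=1/(4(e-1))$. Then $C_2(a)=4/5$ if and only if $a\ge a_0$. For $d=2$ and $a<a_0$, $r^*$ is the unique root in $(a,1/4)$ of
\[
(1+a-3r)\ln\frac{1+a-3r}{1+a-4r}=r+a.
\]
c) For $d\ge2$ and $a\ge1$, $C_d(a)=2d/(2d+1)$.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:cor}.
\end{proof}

\subsection{Framework of the Scheme}

The scheme uses only finite timing precision. All starts are multiples of $1/M$, called \emph{ticks}. Its other parameters are an integer $w\le M$, two loads $x$ and $x'$, and a top-up rule. Put $\varepsilon=(w-1)/M$ and $a'=\lceil aM\rceil/M$. When $a<1$, we require $a'+2\varepsilon<1$.

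A \emph{round} begins at a tick $t$ with a backlog estimate $\hat b$. Each eligible device joins with probability $x/\hat b$. A device that joins starts at a tick chosen uniformly from the $w$ ticks in $[t,t+\varepsilon]$.

If $a\ge1$, the round ends at $t+1+\varepsilon$. If $a<1$, the levels on $[t,t+\varepsilon]$ are known at $t_1=t+\varepsilon+a'$, and there are three cases.
\begin{itemize}
\item If the channel was idle, the round ends at $t_1$.
\item If the levels call for a \emph{top-up}, every other eligible device joins with probability $x'/\hat b$ and starts at a uniform tick in $[t_1,t_1+\varepsilon]$. The round ends at $t_1+1+\varepsilon$.
\item Otherwise the round ends at $t+1+\varepsilon$.
\end{itemize}
In every case, all starts of the round precede all its ends.

A tick $s$ of the round is an \emph{edge} if the level rises at $s$ or falls at $s+1$. Here the level is read as $0$ outside the round. There are at most $2d$ edges. Unless the round had a success, each edge is given a \emph{reserved slot} of length $1$, in which the devices that started at that tick transmit. Reserved slots are inserted between rounds, at the first opportunity after the edges are known.

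A device that has joined a round is ineligible until it has heard the outcome of the round and of its reserved slot, if any. It then becomes eligible again unless it has succeeded.

A burst is cleared in three phases.
\begin{enumerate}
\item \emph{Estimation.} Stage $k=1,2,\ldots$ has $k^2$ unit slots, followed by a wait of $\lceil a\rceil$. In each slot, each device transmits with probability $2^{-k}$. Successes are ignored. At the first stage whose fraction $f_k$ of idle slots is at least $1/2$, set $\hat n=-2^k\ln f_k$.
\item \emph{Rounds.} Let $\hat b$ be $\hat n$ minus the number of successes reported in this phase. Run rounds while $\hat b\ge\max\{\gamma\hat n,x+x'\}$, but run at most $K_0\hat n$ of them. Then complete the reserved slots and wait for their feedback.
\item \emph{Cleanup.} Serve the remaining devices by the binary tree algorithm \cite{capetanakis,tm}, allowing time $1+\lceil a\rceil$ per step.
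\end{enumerate}

\subsection{Design of the Parameters}

Call a round \emph{ideal} if the numbers of devices joining at its two stages are Poisson with means $x$ and $x'$. Let $S$ be the number of successes in an ideal round and its reserved slots, and let $V$ be their total duration. Put $\rho=E[S]/E[V]$.

\begin{lemma}\label{lem:rounds}
For every $0<\rho'<\rho$, one can choose $\gamma$ and $K_0$ so that the duration $T_n$ of the three phases for $n$ devices satisfies
\[
\Pr(T_n>n/\rho')\to0,\qquad E[T_n^2]=O(n^2+1).
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:rounds}.
\end{proof}

\begin{theorem}\label{thm:ach}
Let $0<\lambda<C$. For all sufficiently large $M$, the following hold with starts restricted to multiples of $1/M$.

a) There is a protocol, independent of $n$, that clears a burst of $n$ devices by time $n/\lambda$ with probability tending to $1$.

b) For any i.i.d.\ traffic of rate $\lambda$, there is a stable protocol.
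\end{theorem}

\begin{proof}
Choose $r$ with $r^*<r\le1/(2d-1)$ and $1/(1+r)>\lambda$. Choose $x$ with $G(r,x)>0$, and let $w=\lfloor\sqrt M\rfloor$.

Use top-ups only if $a<1$ and $d\ge2$. In that case, top up when the level has reached $2$ and $2dr-a>r\kappa$. Here $\kappa$ is computed from \eqref{eq:kappa} using the observed levels. If the level reached $d$ at the $i$th of the $w$ ticks, we take $y=x(1-i/w)$.

Let $M\to\infty$ and then $x'\to\infty$. With probability tending to $1$, the starts in an ideal round are distinct. The edges are then the first $d$ and the last $d$ starts, and every reserved slot succeeds. The bounded variable $(1+r)S-V$ therefore has the following limiting values:
\begin{itemize}
\item $-\alpha$ if $N=0$, and $r$ if $N=1$;
\item $r\min\{N,2d\}-1$ for a collision without top-up;
\item $2dr-a-1$ for a collision with top-up.
\end{itemize}
If $d=1$, or if $a\ge1$, then $r\kappa\ge2r\ge2dr-\alpha$. So in all cases the scheme selects the larger term in \eqref{eq:G}, and
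\[
E[(1+r)S-V]\to G(r,x)>0.
\]
Hence $\rho>1/(1+r)>\lambda$ for suitable $x'$ and all large $M$. Part a) now follows from Lemma~\ref{lem:rounds}.

For b), fix $\lambda<\rho_1<\rho'<\rho$. By Lemma~\ref{lem:rounds}, $T_n/n$ is uniformly integrable, so $E[T_n]\le n/\rho_1+K$ for some $K$ and all $n$. Divide the arrival axis into windows of integer length $\Theta$. Clear the windows in order, treating each as a burst.

The clearing times are i.i.d.\ with finite variance. Their mean is at most $\lambda\Theta/\rho_1+K$, which is less than $\Theta$ for large $\Theta$. The windows thus form a D/G/1 queue with finite mean waiting time \cite{kw}. A window's waiting time is independent of its size, and the product of its size and clearing time has finite mean. The ergodic theorem then gives a finite average packet delay.
\end{proof}

\section{The Converse}\label{sec:converse}

\begin{theorem}\label{thm:conv}
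Suppose that the labels form a Poisson process with a nonatomic intensity $\mu$, and that the mean number of arrivals by any finite time is finite. For every protocol and all $T,s\ge0$,
\begin{equation}\label{eq:tail}
\Pr\big(D(T)\ge C(T+1+s)\big)\le\exp\Big(-\frac{s^2}{2(T/\alpha+1)}\Big).
\end{equation}
Consequently:

a) $\limsup_{T\to\infty}D(T)/T\le C$ almost surely, and no protocol is stable for Poisson traffic of rate $\lambda>C$.

b) For $n\ge2$, no protocol, even one that knows $n$, clears a burst of $n$ devices by time
\[
n/C-1-2\sqrt{(n\ln n)/\alpha}
\]
with probability greater than $e/\sqrt n$.
\end{theorem}

The proof has three steps.

\emph{Step 1 - A genie.} We reveal enough devices to determine the feedback, in such a way that the others remain Poisson.

\emph{Step 2 - Counting in a busy period.} We bound the number of revealed devices by a deterministic packing argument.

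\emph{Step 3 - Drift analysis.} We show that the earnings at the price $r^*$ have nonpositive drift from one busy period to the next.

Throughout, $r=r^*$, and we condition on the common randomness. We also cancel all starts at times $\ge T$, which does not change $D(T)$.

\subsection*{Step 1 - A Genie}

Order the transmissions by start time, and break ties by a fixed Borel ordering of the labels. Process the starts and ends one at a time, with ends before starts at the same instant. Since all lengths are equal, transmissions end in the order in which they start.

The genie has $d$ \emph{registers}. Each holds at most one transmission, and keeps it until it ends. There are two rules.
\begin{itemize}
\item When a transmission starts and some register is empty, it is placed in the first empty register.
\item When a held transmission ends, its register takes the \emph{latest} transmission that is in progress and not held, if there is one.
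\end{itemize}
A transmission that enters a register is a \emph{witness}, and the label of its device is \emph{revealed}.

We divide time into \emph{blocks}. The first begins at $\tau_0=0$. If nothing starts in $[\tau_i,\tau_i+\alpha)$, then $\tau_{i+1}=\tau_i+\alpha$. Otherwise $\tau_{i+1}$ is the time of the first later end after which no transmission is in progress. A block thus contains at most one busy period, and it begins with empty registers.

\begin{lemma}\label{lem:genie}
a) The witnesses determine the feedback causally, and every successful transmission is a witness.

b) There is a filtration $(\mathcal F_i)$ with the following properties. The witnesses and the feedback before $\tau_i$ are $\mathcal F_i$-measurable, as is $\tau_i$. Given $\mathcal F_i$, the unrevealed labels form a Poisson process with intensity $\mu$ on an $\mathcal F_i$-measurable set.

c) If $p_1,p_2,\ldots$ are the successive witnesses of one register, then $p_{k+2}$ does not start before $p_k$ ends.
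\end{lemma}

\begin{proof}
See Appendix~\ref{app:genie}.
\end{proof}

\subsection*{Step 2 - Counting in a Busy Period}

Consider a block $[\tau,\tau+L)$ that contains a busy period, so that $L\ge1$. Call a transmission \emph{early} if it starts in $[\tau,\tau+\alpha)$, and \emph{late} if it starts in $[\tau+\alpha,\tau+1)$. Let $N\ge1$ and $j$ be the numbers of early and late transmissions. Let $W$ be the number of witnesses in the block. Put
\[
A=r\min\{N,2d\}-1,\qquad B=2dr-\alpha-1.
\]
Both are nonpositive by \eqref{eq:rstar}.

\begin{lemma}\label{lem:count}
We always have $rW-L\le\max\{A,B\}$. If $N\ge d$, then more precisely
\[
rW-L\le\begin{cases}A,& r\min\{j,d\}\le\alpha,\\ B,&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:count}.
\end{proof}

In the second bound, the choice between $A$ and $B$ depends on $j$ alone. This matters because a protocol fixes the late transmissions without seeing how far $N$ exceeds $d$.

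\subsection*{Step 3 - Drift Analysis}

Define the earnings of block $i$ as
\begin{multline*}
g_i=\#\{\text{successes}\}+r\,\#\{\text{newly revealed labels}\}\\
-(\tau_{i+1}-\tau_i).
\end{multline*}
This variable is $\mathcal F_{i+1}$-measurable. We construct $U\in[-1,1]$ with
\begin{equation}\label{eq:U}
g_i\le U,\qquad E[U\mid\mathcal F_i]\le0.
\end{equation}
A block has a success only if it has a single transmission. If it has two or more, then $g_i\le rW-L\le0$ by Lemma~\ref{lem:count}.

Condition on $\mathcal F_i$ and write $\tau=\tau_i$. Since $\alpha\le a$, the set of labels that would start early is known. Each of them starts early only once.

Suppose that an already revealed device starts early. If it succeeds, then $g_i=1-L\le0$. If it fails, then $g_i\le0$ as just noted. We take $U=0$.

Otherwise, by Lemma~\ref{lem:genie}b), the early devices form a Poisson process of some finite mass $x$. Measuring cumulative mass along the order of transmissions identifies it with a unit-rate process on $[0,x]$. We define $U$ by cases.
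\begin{itemize}
\item If $N=0$, take $U=-\alpha$.
\item If $N=1$, take $U=r$. Indeed, a success gives $g_i=1+r-L\le r$, and a collision gives $g_i\le0$.
\item If $d=1$ and $N\ge2$, or if $2\le N<d$, take $U=\max\{A,B\}$. This equals $\max\{r\kappa,2dr-\alpha\}-1$.
\item If $N\ge d\ge2$, let $U$ be the second bound of Lemma~\ref{lem:count}.
\end{itemize}
In each case $g_i\le U$ and $-1\le U\le1$.

In the last case, condition also on the first $d$ early devices. Then $N-d$ is Poisson with mean $y$, where $y$ is as in \eqref{eq:kappa}. No transmission of the block ends before $\tau+1$. The level therefore stays at $d$ from the $d$th start until $\tau+1$, and the feedback on $[0,\tau+1)$ is determined.

It follows that the set of labels that would start late is determined as well. This set is disjoint from the set of early labels, because the starts of one device are at least $1$ apart. Hence $j$ and $N$ are conditionally independent, and the conditional mean of $U$ is at most
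\[
\max\{r\kappa-1,\,B\}=\max\{r\kappa,2dr-\alpha\}-1.
\]
Summing over the cases gives $E[U\mid\mathcal F_i]\le G(r,x)\le0$, by \eqref{eq:G} and \eqref{eq:rstar}. This proves \eqref{eq:U}.

By Hoeffding's lemma, $E[e^{\theta g_i}\mid\mathcal F_i]\le e^{\theta^2/2}$ for $\theta\ge0$. At most $T/\alpha+1$ blocks begin before $T$. The Chernoff bound therefore gives
\[
\Pr\Big(\sum_{i:\,\tau_i<T}g_i\ge s\Big)\le\exp\Big(-\frac{s^2}{2(T/\alpha+1)}\Big).
\]
These blocks have total length at most $T+1$. Each packet delivered by time $T$ has a success in them, and is revealed in them by Lemma~\ref{lem:genie}a). Thus
\[
(1+r)D(T)\le T+1+\sum_{i:\,\tau_i<T}g_i,
\]
which proves \eqref{eq:tail}.

For a), take $s=T^{2/3}$ at integer times and apply the Borel--Cantelli lemma. If $\lambda>C$, a positive fraction of the packets that arrive by time $T$ are undelivered at time $(1+\delta)T$, for a small $\delta>0$. The average delay is then unbounded.

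For b), run the protocol on a Poisson number of devices with mean $n$. That number equals $n$ with probability at least $1/(e\sqrt n)$. Take $s=2\sqrt{(n\ln n)/\alpha}$ and $T=n/C-1-s$; there is nothing to prove if $T<0$. Since $C\ge2/3$, we have $T/\alpha+1\le2n/\alpha$. So \eqref{eq:tail} gives $\Pr(D(T)\ge n)\le1/n$. Conditioning on there being exactly $n$ devices proves b). \hfill$\square$

\section{Numerical Results}\label{sec:num}

\subsection{Capacity}

Table~\ref{tab} evaluates Corollary~\ref{cor}. Even for long delays, a burst is cleared in about $1.49n$ packet times with carrier sensing and $1.25n$ with ternary feedback. Slotted ALOHA needs about $2.72n$.

\begin{table}[h]
\caption{Capacity as a function of the feedback delay}\label{tab}
\centering
\begin{tabular}{lcccc}
\hline
Delay $a$ & $0.01$ & $0.1$ & $0.5$ & $\ge1$\\
\hline
Idle/busy ($d=1$) & $0.888$ & $0.764$ & $0.689$ & $0.673$\\
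Ternary ($d=2$) & $0.901$ & $0.815$ & $0.800$ & $0.800$\\
\hline
\end{tabular}
\end{table}

\subsection{Timing Precision}

A moderate grid already beats the slotted bound. Take $d=2$ and $a\ge1$, and put $\delta=x/w$. In an ideal round, the number of occupied ticks is binomial with parameters $w$ and $1-e^{-\delta}$. Denote its probabilities by $\pi_k$. Each occupied tick independently holds a single device with probability $q=\delta/(e^\delta-1)$.

The first and last occupied ticks are edges. The second is an edge if the first holds a single device, and likewise at the other end. Put
\[
\sigma=2\pi_2+(2+2q-q^2)\pi_3+(2+2q)\sum_{k\ge4}\pi_k .
\]
Then
\[
\rho=\frac{q(\pi_1+\sigma)}{1+(w-1)/M+(1-q)\pi_1+\sigma}.
\]
For $M=32$, $w=12$ and $\delta=0.35$, this gives $\rho\approx0.583$. By Lemma~\ref{lem:rounds} and the proof of Theorem~\ref{thm:ach}b), every smaller rate is stably achievable with $32$ ticks per packet.

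\section{Conclusions}\label{sec:concl}

We have determined the capacity of the unslotted collision channel for every feedback ceiling and every delay, together with the first-order clearing time of a burst. Adaptive ALOHA with staggered starts, edge reservations and top-ups is asymptotically optimal among all protocols.

The model assumes noiseless feedback, a common delay and packets of fixed length. The capacity is approached as the timing grid becomes finer. Its value on a fixed grid is not determined here, and the case of one tick per packet is the classical slotted problem.

\appendices

\section{Proof of Corollary \ref{cor}}\label{app:cor}

a) For $d=1$,
\[
G(r,x)=2r-1+e^{-x}\big[(1-r)x+1-2r-\alpha\big].
\]
For $r<1$, the maximum over $x$ is attained at $x=(r+\alpha)/(1-r)$ and equals $2r-1+(1-r)e^{-x}$. This maximum is strictly increasing in $r$. It is negative at $r=0$ and positive at $r=1/2$.

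b) For $d=2$ we have $\kappa=4-(2+y)e^{-y}$. The second point has density $(x-y)e^{y-x}$ at position $x-y$. Hence $H(r,x)=e^xG(r,x)$ equals
\begin{multline*}
-\alpha+rx\\
-\int_0^x(x-y)\big[(1-4r)e^y+\min\{\alpha e^y,r(2+y)\}\big]dy.
\end{multline*}
For $r\le1/4$, this is concave in $x$ and nonincreasing in $\alpha$.

Suppose that $\alpha\le r\le1/4$. Put $\ell=1+\alpha-4r\ge\alpha$ and $x_0=\ln(1+r/\ell)$. For $y\le x_0$, we have $\alpha e^y\le\alpha+r\le2r$. So on $[0,x_0]$,
\[
H(r,x)=-\alpha+rx-\ell(e^x-1-x),
\]
whose derivative vanishes at $x_0$. By concavity,
\begin{equation}\label{eq:maxH}
\max_xH(r,x)=(r+\ell)\ln(1+r/\ell)-r-\alpha.
\end{equation}
At $r=1/4$ this is
\[
\big(\tfrac14+\alpha\big)\Big[\ln\Big(1+\frac1{4\alpha}\Big)-1\Big],
\]
which is nonpositive exactly when $\alpha\ge a_0$. Monotonicity in $\alpha$ covers $\alpha>1/4$. Thus $r^*=1/4$ if and only if $a\ge a_0$.

If $a<a_0$, then \eqref{eq:maxH} is positive at $r=1/4$. At $r=a$ it is at most $a^2/(1-3a)-a<0$. So it has a root in $(a,1/4)$. Since $G(r,x)$ is strictly increasing in $r$ for $x>0$, the root is unique and equals $r^*$.

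c) Let $\alpha=1$ and $r=1/(2d)\le1/4$. The expectation in \eqref{eq:G} is then
\[
E[r\min\{N,2d\}-1;\,N\ge2]\le-\tfrac12\Pr(N=2).
\]
Therefore $e^xG(r,x)\le-1+x/4-x^2/4<0$ for all $x$, and $r^*=1/(2d)$.

\section{Proof of Lemma \ref{lem:rounds}}\label{app:rounds}

Fix $\rho''\in(\rho',\rho)$ and put $K_0=2/(\alpha\rho')$. ``With high probability'' (w.h.p.) refers to $n\to\infty$.

\emph{Estimation.} A slot in stage $k$ is idle with probability $u_k=(1-2^{-k})^n$. For $k\le\frac12\log_2n$ we have $u_k\le e^{-\sqrt n}$, so w.h.p.\ none of these stages has an idle slot. By Hoeffding's inequality, w.h.p.\ all larger $k$ satisfy $|f_k-u_k|\le k^{-1/4}$.

The last stage $k^*$ then has $u_{k^*}\ge\frac12-o(1)$ and $u_{k^*-1}\le\frac12+o(1)$. Hence $n2^{-k^*}$ is bounded away from $0$ and $\infty$. It follows that $\hat n/n\to1$ in probability and that the phase takes time $O(\log^3n)$ w.h.p.

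If $2^k\ge4n$, then $u_k\ge3/4$, and stage $k$ fails to stop with probability at most $e^{-k^2/8}$. Therefore $E[4^{k^*}]=O(n^2+1)$.

\emph{Rounds.} Condition on an estimate $\hat n=n+o(n)$. The number of devices joining a round is dominated by a binomial variable with bounded mean. So w.h.p.\ no round has more than $\sqrt n$ of them.

Every round lasts at least $\alpha$. A device that is waiting for an outcome thus joined one of the last $2\lceil a/\alpha\rceil+4$ rounds. Until some round exceeds $\sqrt n$ devices, the number of eligible devices is therefore $\hat b+o(n)$. Since $\hat b\ge\gamma\hat n$, it is $(1+o(1))\hat b$, uniformly over the rounds.

Let $S_i$ and $V_i$ be the successes and duration of round $i$, including its reserved slots. They are bounded, and are determined by the choices made in that round. By the Poisson approximation of the binomial law, their conditional law given the earlier rounds tends uniformly to the ideal one. For large $n$, the conditional mean of $\rho''V_i-S_i$ is thus nonpositive until the exceptional event above occurs.

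By Azuma's maximal inequality, w.h.p.\ all partial sums of $\rho''V_i-S_i$ are at most $n^{2/3}$. Since $\sum_iS_i\le n$, the phase takes time at most $n/\rho''+o(n)$. It has fewer than $K_0\hat n$ rounds, so it ends because $\hat b<\gamma\hat n$. At most $\gamma n+o(n)$ devices remain.

\emph{Cleanup.} The level and the success reports distinguish idle, successful and collided steps, even when $d=1$. For $n'$ devices, the number of steps of the binary tree algorithm has mean and variance $O(n'+1)$ \cite{massey}. By Chebyshev's inequality, w.h.p.\ cleanup takes time at most $K_1\gamma n$, where $K_1$ depends only on $a$. Choosing $K_1\gamma<1/\rho'-1/\rho''$ proves the first claim.

Finally, $\hat n\le2^{k^*}$, so the first two phases always take time $O(2^{k^*})$. Cleanup involves at most $n$ devices. Hence $E[T_n^2]=O(n^2+1)$.

\section{Proof of Lemma \ref{lem:genie}}\label{app:genie}

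a) After every start or end, either all registers are full or all transmissions in progress are held. This follows by induction from the two rules. The number of full registers is therefore the level.

A transmission succeeds exactly when nothing is in progress just before its start and just after its end. Both conditions can be read from the registers. The first makes it a witness, so its label is known.

b) We use an elementary property of a Poisson process with nonatomic intensity. Scan a set of finite mass in a fixed Borel order, and stop at the first point or at the end of the set. Given the result, the process outside the scanned part is Poisson with the original intensity. In terms of cumulative mass, this is the strong Markov property of the unit-rate process.

We run the genie by a sequence of such scans. Suppose that it has reached time $t$. By a), it knows the feedback on $[0,t)$. It therefore knows the starts in $[0,t+a)$ that the protocol would assign to every label, present or not.

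While a register is empty, the genie scans the unscanned labels in the order of their next starts. It stops at the first point, at the next start or end of a revealed device, or at $t+a$. It also stops if it reaches the end of an idle block. While all registers are full, it advances to the same limits without scanning.

When a held transmission ends, the genie scans, from latest to earliest, the unscanned labels that would have a transmission in progress. It stops at the first point or at the first unheld transmission of a revealed device.

These scans implement the two rules, and every point found is revealed. Each scan is specified by the results of the earlier ones. Only finitely many occur in a bounded time. Let $\mathcal F_i$ be generated by the results up to $\tau_i$, before any start at $\tau_i$ is processed. Applying the property above to one scan at a time proves b).

c) Suppose that $p_{k+2}$ starts before $p_k$ ends. It is in progress when $p_{k+1}$ ends, so it is later than $p_{k+1}$ in the order of transmissions.

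When $p_k$ ends, $p_{k+2}$ is in progress. It is not held at that moment, since it enters a register only once and does so afterwards. The register therefore takes a transmission at least as late as $p_{k+2}$. But the next transmission it takes is $p_{k+1}$, a contradiction.

\section{Proof of Lemma \ref{lem:count}}\label{app:count}

For each register, split its witnesses in the block into the odd-numbered and the even-numbered ones. This gives $2d$ \emph{tracks}, some possibly empty. By Lemma~\ref{lem:genie}c), the transmissions in one track do not overlap.

Let $k_e$ and $k_l$ be the numbers of tracks whose first member is early and late, respectively. Then
\[
k_e\le\min\{N,2d\},\qquad k_e+k_l\le2d.
\]
Write $L=m+f$, with $m\ge1$ an integer and $0\le f<1$. Each track has at most $m$ members. A track that begins late has at most $\lfloor L-\alpha\rfloor$, which is $m-1$ unless $f\ge\alpha$. A track that begins at or after $\tau+1$ has at most $m-1$. Therefore
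\[
W\le2d(m-1)+k_e+k_l\,I(f\ge\alpha),
\]
where $I$ is the indicator function. Since $2dr\le1$,
\begin{equation}\label{eq:pack}
rW-L\le\max\{rk_e-1,\ r(k_e+k_l)-\alpha-1\}.
\end{equation}
The two terms are at most $A$ and $B$, which proves the first bound.

Now let $N\ge d$ and $j'=\min\{j,d\}$. The first $d$ transmissions are early and fill the registers, so $k_l\le j'$. If $rj'\le\alpha$, the first term in \eqref{eq:pack} is the larger one, and $rW-L\le A$.

For the remaining case, we claim that
\begin{equation}\label{eq:displace}
k_e\le2d-j'.
\end{equation}
Note that $k_e-d$ counts the registers whose second witness is early. If there is none, \eqref{eq:displace} is clear. Otherwise, consider the first moment at which an early transmission is taken as a second witness.

This moment is the end of an early transmission, so it lies in $[\tau+1,\tau+1+\alpha)$. All $j$ late transmissions are then in progress. They are later than the one being taken, so they are all held already.

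Any second witness taken before this moment is not early, and hence has not yet ended. So no register has reached its third witness. The late transmissions are thus the second witnesses of $j$ distinct registers. At most $d-j$ second witnesses are early, which proves \eqref{eq:displace}.

If $rj'>\alpha$, then \eqref{eq:displace} gives
\[
rk_e-1\le2dr-rj'-1<B.
\]
Both terms in \eqref{eq:pack} are then at most $B$, as required.

\end{document}
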